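# Matching the Best Information Criterion on Any Solution Path

Claude

*Autonomous unpublished manuscript*

## Abstract

A penalized likelihood method produces a path of candidate models, and an information criterion picks one of them. Existing theory gives penalties that suffice under conditions on the design, the signal and the tails. We ask whether a single data-driven rule can find the true model whenever the *best* penalty would. Our rule reruns the path algorithm on $B$ slightly perturbed copies of the data and keeps only the models found every time. In Gaussian linear regression, its probability of missing the true model is at most $B\eta+CB^{-c\tau}\log n$. Here $\eta$ is the probability that every penalty at least as large as that of AIC fails when the noise variance is multiplied by $1+\tau$. The constants are absolute, and the bound holds for every design, dimension, coefficient vector and path algorithm. We show that no selector can avoid a power of $\log n$ in such a bound. A companion inequality for generalized linear models allows dependent errors, and the number of covariates appears neither in its penalty nor in its remainder.

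## 1 Introduction

Regression problems in genomics, imaging and finance often have many more covariates than observations. The Lasso (Tibshirani, 1996), SCAD (Fan and Li, 2001) and MCP (Zhang, 2010) reduce such a problem to a short path of candidate models, indexed by a tuning parameter. Their selection theory typically shows that some point on the path is correct. The analyst still has to find that point.

The usual tool is a generalized information criterion (GIC),
$$\text{deviance}+a\times\text{model size}, \tag{1.1}$$
with $a=2$ for AIC and $a=\log n$ for BIC. When the dimension $p$ is large, both tend to select spurious variables. Chen and Chen (2008), Kim, Kwon and Choi (2012) and Wang, Kim and Li (2013) therefore studied penalties that grow with $\log p$. Fan and Tang (2013), whose paper is our starting point, treated generalized linear models with exponentially large $p$. They assumed bounded sparse eigenvalues, strong signals and a path that contains the true model, and they recommended $a=(\log\log n)\log p$.

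Later work has refined this calibration. Chichignoud, Lederer and Wainwright (2016) tune the Lasso to within a constant factor of an oracle sup-norm bound. Gao and Aragam (2025) obtain minimax sample-size orders for penalized subset selection under dependence. Zhang, Liu and Yang (2026) develop complexity penalties for correlated designs. Sardy, van Cutsem and van de Geer (2026) calibrate the penalty from the design under the empty model.

These results leave the underlying question open. The best penalty depends on the design, the unknown signal, the noise and the algorithm. A penalty that is safe over a class of problems can be much too large for the problem at hand. *Can one rule identify the true model whenever some criterion of the form (1.1) does?*

We show that it can, at a vanishing relative cost in noise level. In the Gaussian linear model, our rule $\hat\alpha$ satisfies
$$P(\hat\alpha\ne\alpha_0)\le B\eta+CB^{-c\tau}\log n, \tag{1.2}$$
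where $\alpha_0$ is the true model. The benchmark $\eta$ is the failure probability of an oracle that chooses $a$ after seeing both the data and $\alpha_0$, at noise variance larger by the factor $1+\tau$. The rule costs $B$ runs of the path algorithm. No eigenvalue, sparsity, signal-strength or growth condition is needed.

If $\eta$ decays faster than every power of $1/\log n$, then (1.2) gives consistency with $\tau\to0$. The rule therefore inherits the oracle's noise threshold, including its leading constant. Some such rate is necessary: we construct problems in which $\eta\le C(\log n)^{-c}$ and every selector is inconsistent. To our knowledge, (1.2) is the first oracle inequality for the probability of exact selection that holds for all designs and all path algorithms.

For generalized linear models we prove a second inequality. It shows that a slowly diverging penalty, unrelated to $p$, suffices once the true model lies on the perturbed paths. For nested paths it needs no signal condition.

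Perturbing the data is an old idea. Breiman (1992), Shen and Ye (2002) and Luo, Stefanski and Boos (2006) added noise to the response in order to tune selectors. The adaptive fence of Jiang et al. (2008) uses bootstrap selection frequencies. Agreement across resamples underlies Bolasso (Bach, 2008), stability selection (Meinshausen and Bühlmann, 2010; Shah and Samworth, 2013), and the tuning method of Sun, Wang and Fang (2013). The last is closest in aim to ours, and its consistency rests on assumptions about the selector at incorrect tuning values. Sample splitting (Wasserman and Roeder, 2009) also removes the dependence on $p$ from the final comparison, provided the held-out data separate the candidates. Our contribution is the oracle inequality without such assumptions, and the accompanying lower bound.

Section 2 defines the rule, and Section 3 studies the wrong models that survive perturbation. Section 4 gives the main results and Section 5 two examples. Section 6 collects the conditions used for generalized linear models. Proofs are in the Appendix.

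## 2 Solution Paths and the Consensus Rule

Let $X$ be a fixed $n\times p$ matrix, with $n\ge2$. The response $Y\in\mathbb R^n$ has mean $\mu=b'(\theta_0)$, where $\theta_0=X\beta_0$ and $b'$ acts coordinatewise. A *model* $\alpha$ is an index set of linearly independent columns of $X$. Write $V_\alpha$ for their span and $P_\alpha$ for the orthogonal projection onto it. The true model is $\alpha_0=\operatorname{supp}(\beta_0)$, of size $s$. We abbreviate $V_{\alpha_0},P_{\alpha_0}$ to $V_0,P_0$.

Up to a term that does not involve $\alpha$, the deviance and the criterion are
$$D(\alpha;y)=\min_{\theta\in V_\alpha,\ \|\theta\|_\infty\le T}\ 2\sum_i\{b(\theta_i)-y_i\theta_i\},\qquad \mathrm{GIC}_a(\alpha;y)=D(\alpha;y)+a|\alpha| .$$
For least squares, $b(t)=t^2/2$ and $T=\infty$, so $D(\alpha;y)=-\|P_\alpha y\|^2$. Apart from scaling and the bound $T$, this is the refitted criterion through which Fan and Tang (2013) prove consistency.

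A *path algorithm* $\mathcal P$ is any measurable map from data to a collection of models, with at most one model of each size. If an algorithm visits several models of one size, we keep the one with the smallest deviance. The Lasso, local or global solutions of SCAD and MCP, forward selection and best subset selection are all examples.

The *consensus rule*, with $B\ge2$ copies and penalty $a>0$, has three steps.

1. Form $B$ copies of the data by one of two schemes. With **added noise**, copy $j$ has response $Y^{(j)}=Y+\sqrt v\,\xi_j$, where the $\xi_j\sim N(0,I_n)$ are independent of each other and of $Y$. With **deleted folds**, the observations are divided into $B$ fixed blocks and copy $j$ omits block $j$.
2. Compute the path $\mathcal P_j$ on copy $j$, and set $\mathcal C=\bigcap_j\mathcal P_j$.
3. Let $\hat\alpha$ minimize $\mathrm{GIC}_a$, evaluated on the first copy, over $\mathcal C$. Ties go to the larger model. If $\mathcal C$ is empty, return any model.

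To compete with all penalties at once, define the *envelope* of a path,
$$\mathcal E_a(y)=\{\alpha\in\mathcal P(y):\ \alpha\text{ minimizes }\mathrm{GIC}_{a'}(\cdot\,;y)\text{ over }\mathcal P(y)\text{ for some }a'\ge a\}.$$
It is read off the lower convex hull of the points $(|\alpha|,D(\alpha;y))$, and it is itself a path algorithm. If $\alpha,\gamma\in\mathcal E_a(y)$ and $|\alpha|<|\gamma|$, then
$$D(\alpha;y)-D(\gamma;y)\ge a(|\gamma|-|\alpha|). \tag{2.1}$$
Applied to the envelope, the consensus rule therefore selects **the largest model that, in every copy, is chosen by GIC with some penalty of at least $a$.**

The first useful fact is that a rarely selected model is disproportionately unlikely to appear on all the paths.

**Proposition 1.** *Assume Condition 3 of Section 6, which defines $\kappa\in(0,1/2]$. For every path algorithm and every model $\alpha$,*
$$P(\alpha\in\mathcal C)^{1-\kappa}\le p_\alpha:=B^{-1}\sum_jP(\alpha\in\mathcal P_j).$$

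For deleted folds, $\kappa=1/B$. The case $B=2$ is the independence argument used in stability selection.

## 3 Wrong Models in the Consensus Set

### 3.1 Models That Are Easy to Reject Individually

The numbers $p_\alpha$ sum to at most one over the models of each size. Proposition 1 thus replaces a union bound over models by a sum over sizes.

For $\alpha\ne\alpha_0$, let $F_\alpha$ be the event that $\alpha,\alpha_0\in\mathcal P_1$ and Step 3 ranks $\alpha$ ahead of $\alpha_0$.

**Theorem 1.** *Assume Condition 3. For any event $\Omega$, put $e_k=\max_{\alpha\ne\alpha_0,\,|\alpha|=k}P(F_\alpha\cap\Omega)$, with an empty maximum equal to zero. Then*
$$P(\hat\alpha\ne\alpha_0)\le\sum_jP(\alpha_0\notin\mathcal P_j)+P(\Omega^c)+\sum_ke_k^\kappa .$$

Each $e_k$ concerns a comparison of two fixed models. Under a mild separation condition it decays geometrically in $|k-s|$, whatever the value of $p$.

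### 3.2 Oversized Models under an Arbitrary Design: The Main Difficulty

Call $\alpha$ *oversized* if $|\alpha|>s$. Such a model need not contain $\alpha_0$. It may approximate $\mu$ well and have only one more variable, while its span differs from $V_0$ in many directions. The deviance difference then fluctuates by far more than the penalty difference. In this case $e_k$ can be near $1/2$, and Theorem 1 gives nothing.

Consider least squares with $Y\sim N(X\beta_0,\sigma^2I_n)$. Fix $a\ge2\sigma^2$ and $0<\tau\le1/2$. With $\xi\sim N(0,I_n)$ and $\Phi$ the standard normal distribution function, define for oversized $\alpha$
$$\pi_\alpha(y)=P\{\alpha,\alpha_0\in\mathcal E_a(y+\sigma\sqrt\tau\,\xi)\},\qquad \rho_\alpha(y)=\sqrt\tau\,\Phi^{-1}\{\pi_\alpha(y)\}.$$
A large value of $\rho_\alpha$ means that $\alpha$ persistently accompanies the true model on the envelope.

**Theorem 2.** *There is an absolute constant $C$ such that, for every design, coefficient vector, path algorithm and $R>0$,*
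$$P\{\rho_\alpha(Y)\ge R\text{ for some oversized }\alpha\}\le Ce^{-R^2/32}\log n .$$

The proof shows that the fitted vectors of persistent models, ordered by size, form a curve whose length is controlled by the deviance gain along it. We use this curve to build a vector field with small divergence. Stein's identity then limits how often the noise can produce the gain, and Gaussian isoperimetry makes the probability exponentially small. The factor $\log n$ counts the dyadic scales of the gain.

## 4 Oracle Inequalities for Tuning Parameter Selection

We can now state the main result.

**Theorem 3.** *Let $Y\sim N(X\beta_0,\sigma^2I_n)$, $a\ge2\sigma^2$, $0<\tau\le1/2$ and $B\ge2$. Apply the consensus rule, with added noise of variance $v=\tau\sigma^2$, to the least squares envelope of any path algorithm. Put*
$$\eta=P\{\alpha_0\notin\mathcal E_a(\tilde Y)\},\qquad \tilde Y\sim N\big(X\beta_0,(1+\tau)\sigma^2I_n\big).$$
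*There are absolute constants $c,C>0$ such that, for every $X$ and $\beta_0$,*
$$P(\hat\alpha\ne\alpha_0)\le B\eta+CB^{-c\tau}\log n .$$

The benchmark $\eta$ is at most the error probability on $\tilde Y$ of GIC with any penalty $a'\ge a$, even one that depends on $\tilde Y$ and $\beta_0$. It also covers concave penalties $\mathrm{pen}(|\alpha|)$, such as that of the extended BIC, provided $a'=\mathrm{pen}(s+1)-\mathrm{pen}(s)\ge a$. Indeed, concavity gives $\mathrm{pen}(k)-\mathrm{pen}(s)\le a'(k-s)$, so if $\alpha_0$ minimizes such a criterion, it also minimizes $\mathrm{GIC}_{a'}$.

The rule does not need the exact variance. Its two inputs only have to satisfy $2v\le\sigma^2\le a/2$.

**Corollary 1.** *Consider any sequence of designs, coefficient vectors and path algorithms. Suppose that, at noise variance $\sigma_n^2$, GIC with some penalty of at least $2\sigma_n^2$ has error probability $\eta_n$, and that*
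$$\log(1/\eta_n)/\log\log n\to\infty .$$
*Then there are $\tau_n\to0$ and $B_n=n^{o(1)}$ for which the rule of Theorem 3, with $a=2\sigma_n^2$, is consistent at noise variance $\sigma_n^2/(1+\tau_n)$. The single choice*
$$\tau_n=(\log n)^{-1/3},\qquad B_n=\lceil\exp\sqrt{\log n}\,\rceil$$
*works whenever $\eta_n=O(n^{-\epsilon})$ for some $\epsilon>0$.*

The scale $\log\log n$ cannot be reduced by any method.

**Theorem 4.** *There are absolute constants $c,C>0$ with the following property. Take $X=I_n$, $\sigma=1$ and $a=2$. For all large $n$, there are a path algorithm and a finite set $\Theta_n$ of coefficient vectors such that $\eta\le C(\log n)^{-c}$ for all $\beta_0\in\Theta_n$ and $0<\tau\le1/2$, whereas*
$$\inf_{\tilde\alpha}\max_{\beta_0\in\Theta_n}P(\tilde\alpha\ne\alpha_0)\ge\tfrac12-o(1).$$
*The infimum is over all selectors based on $Y$, including randomized ones.*

In particular, the factor $\log n$ in Theorem 3 cannot be replaced by $(\log n)^{o(1)}$. Otherwise, taking $B$ of order $(\log n)^{c/2}$ would contradict Theorem 4.

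We next turn to generalized linear models. Let $h$ be the largest diagonal entry of $P_0$, computed from the rows in the first copy. For least squares, set $h=0$.

**Theorem 5.** *Assume Conditions 1–3 of Section 6. Assume also that either*

*(a) Condition 4 holds; or*

*(b) the algorithm supplied to the rule is the envelope $\mathcal E_a$ of a path whose models are always nested.*

*Then, with $c,C>0$ depending only on the constant $c_0$ in Condition 1,*
$$P(\hat\alpha\ne\alpha_0)\le\sum_jP(\alpha_0\notin\mathcal P_j)+6e^{-c\kappa a/\sigma^2}+C\sigma^2s\big(h+\sqrt{h/a}\big).$$

Suppose the covariates are bounded and the sparse eigenvalues are bounded below. Then $h=O(s/n)$, so for bounded $\sigma$ and $a\ge1$ the last term vanishes when $s^3=o(n)$. Condition 4 only asks that the nonzero coefficients exceed a constant multiple of $\sqrt{a/n}$ in absolute value. For fixed $\kappa$, any penalty $a\to\infty$ makes the middle term vanish. What remains is the probability that the true model is missing from a perturbed path.

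For independent observations and a well-conditioned design, a hold-out sample can give a conclusion comparable to part (a). Theorem 5 also covers dependent errors of unknown distribution and designs that cannot be split.

All our guarantees compare the rule with an oracle on slightly degraded data. We have not optimized the constants, and we make no claim about performance in small samples.

## 5 Examples

### 5.1 Sparse Means with Unknown Errors

Take $X=I_n$ and least squares, and let the model of size $k$ consist of the $k$ largest $|y_i|$. This path is nested, and $\alpha_0\in\mathcal E_a(y)$ whenever
$$\min_{i\in\alpha_0}y_i^2>\max\Big\{a,\ \max_{i\notin\alpha_0}y_i^2\Big\}. \tag{5.1}$$
Use $B=2$, a fixed $v>0$ and $a=\log\log n$. By Theorem 5(b), the rule is consistent whenever the perturbed data satisfy (5.1) with probability tending to one. This holds for every error law satisfying Conditions 2 and 3 with fixed constants. The rule does not know the law, although the correct threshold depends on it.

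For independent $N(0,1)$ errors and $1\le s<n$, Gaussian tail bounds give (5.1) when
$$\min_{i\in\alpha_0}|\beta_{0i}|\ge(1+v)\{\sqrt{2\log(n-s)}+\sqrt{2\log s}\}.$$
Up to the factor $1+v$, this is the minimax boundary of Butucea et al. (2018). If all signals have this size, the penalty $(\log\log n)\log n$ selects the empty model with probability tending to one.

### 5.2 Highly Correlated Inactive Covariates

Let $Y\sim N(\beta x_1,I_n)$ with $\|x_1\|=1$. Suppose the other $p-1$ columns lie in a subspace $E\perp x_1$ of fixed dimension, and use forward selection. The true model lies on the envelope whenever $\langle x_1,y\rangle^2>\max\{a,\|P_Ey\|^2\}$.

By Theorem 5(b), with $B=2$ and fixed $v$, the rule is consistent if $a\to\infty$ and $\beta^2/a\to\infty$, however large $p$ is. A penalty of order $\log p$ requires $\beta^2$ to be at least of order $\log p$.

## 6 Conditions and an Intermediate Result

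Theorems 2–4 use none of the conditions below. In Conditions 1, 2 and 4 and in Proposition 2, all vectors and projections refer to the rows in the first copy.

**Condition 1.** Either the loss is least squares, in which case $c_0=1$, or the following holds. On $[-T,T]$, the function $b$ is three times differentiable, with $c_0\le b''\le c_0^{-1}$ and $|b'''|\le c_0^{-1}$. Also $\|\theta_0\|_\infty\le T-1$.

**Condition 2.** The error vector $W=Y^{(1)}-b'(\theta_0)$ satisfies $E\exp\langle u,W\rangle\le\exp(\sigma^2\|u\|^2/2)$ for all $u$.

**Condition 3.** For deleted folds, the observations are independent, and we set $\kappa=1/B$. For added noise, the law of $Z=Y+\sqrt{v/2}\,\xi$ satisfies the logarithmic Sobolev inequality
$$E\{f^2(Z)\log f^2(Z)\}-Ef^2(Z)\log Ef^2(Z)\le2\Lambda\,E\|\nabla f(Z)\|^2$$
for smooth $f$, and we set $\kappa=v/(2v+4\Lambda)$.

**Condition 4.** Every model $\alpha$ that the algorithm can return satisfies
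$$\|(I-P_\alpha)\theta_0\|^2\ge8c_0^{-1}a\,|\alpha_0\setminus\alpha| .$$

Condition 1 includes logistic regression with a bounded linear predictor. Condition 4 holds if the matrices $X_{\alpha\cup\alpha_0}^TX_{\alpha\cup\alpha_0}$ have eigenvalues at least $c_1n$ and $\min_{i\in\alpha_0}\beta_{0i}^2\ge8a/(c_0c_1n)$.

The inequality in Condition 3 holds for Gaussian errors with any covariance matrix $\Sigma$, with $\Lambda=\|\Sigma\|+v/2$ (Gross, 1975). It also holds for independent errors bounded by $M$, with $\Lambda$ depending only on $M$ and $v$. This follows by tensorization from the inequality for a compactly supported law convolved with a Gaussian (Chen, Chewi and Niles-Weed, 2021).

**Proposition 2.** *Under Conditions 1 and 2, there are $c,C>0$ depending only on $c_0$, and an event $\Omega$ with $P(\Omega^c)\le C\sigma^2s(h+\sqrt{h/a})$, such that the following holds. If $a\ge C\sigma^2$ and $\alpha\ne\alpha_0$ satisfies the inequality in Condition 4, then*
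$$P\big[\{\mathrm{GIC}_a(\alpha;Y^{(1)})\le\mathrm{GIC}_a(\alpha_0;Y^{(1)})\}\cap\Omega\big]\le\exp(-ca|\alpha\triangle\alpha_0|/\sigma^2).$$

## 7 Appendix

### 7.1 Lemmas

For $A\subset\mathbb R^n$, write $A^t$ for its open Euclidean $t$-neighborhood.

**Lemma 1.** *Let $Y\sim N(\mu,I_n)$ and $\xi\sim N(0,I_n)$, let $A$ be a Borel set, and let $t>0$.*

*(i) $P(Y\in A^t)\ge\Phi[\Phi^{-1}\{P(Y\in A)\}+t]$.*

*(ii) The map $y\mapsto\sqrt\tau\,\Phi^{-1}\{P(y+\sqrt\tau\xi\in A)\}$ is either 1-Lipschitz or identically $\pm\infty$.*

*(iii) $\Phi(-x+t)\ge\Phi(-x)\exp(xt-t^2/2)$ for all $x$.*

*(iv) If $Q$ is a polynomial of degree at most two, then $P\{Q(\xi)\le EQ(\xi)\}\ge1/60$.*

*Proof.* Part (i) is the Gaussian isoperimetric inequality (Borell, 1975). Part (ii) is the Neyman–Pearson lemma for two Gaussian shifts, as used in randomized smoothing by Cohen, Rosenfeld and Kolter (2019). For (iii), integrate the density identity $\phi(u-t)=\phi(u)e^{ut-t^2/2}$ over $u\ge x$.

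For (iv), rotate coordinates so that $S=Q-EQ=\sum_i\{l_i(\xi_i^2-1)+b_i\xi_i\}$. We may assume $ES^2=2\sum l_i^2+\sum b_i^2=1$. The fourth cumulant is $48\sum(l_i^4+l_i^2b_i^2)\le12$, so $ES^4\le15$. Hölder's inequality gives $E|S|\ge15^{-1/2}$. Finally, $E|S|/2=E\max(-S,0)\le P(S\le0)^{1/2}$. ∎

For the next two lemmas, take the setting of Section 3.2 and rescale so that $\sigma=1$. Define
$$m_\alpha=|\alpha|-s,\qquad g_\alpha(y)=y^T(P_\alpha-P_0)y,\qquad \Delta_\alpha(y)=(P_\alpha-P_0)y,\qquad \nu_\alpha=(I-P_\alpha)\mu .$$
Thus $g_\alpha$ is the deviance gain over the true model, $\nabla g_\alpha=2\Delta_\alpha$, and $\operatorname{div}\Delta_\alpha=m_\alpha$. Set $\rho_{\alpha_0}=+\infty$.

**Lemma 2.** *Let $\gamma$ be oversized, and let $\alpha$ be either $\alpha_0$ or an oversized model smaller than $\gamma$. Put $m=|\gamma|-|\alpha|$ and $q=g_\gamma-g_\alpha$. If $t\ge0$ and $\min\{\rho_\alpha(y),\rho_\gamma(y)\}>3+t$, then*
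$$2t\|\Delta_\gamma(y)-\Delta_\alpha(y)\|\le q(y)-\tfrac32m+t^2. \tag{7.1}$$
*In particular, $t=0$ gives $q(y)\ge3m/2$, and $t=1$ gives $\|\Delta_\gamma(y)-\Delta_\alpha(y)\|\le q(y)/2$.*

*Proof.* Let $\|z-y\|\le t$. By Lemma 1(ii), $\rho_\alpha(z)$ and $\rho_\gamma(z)$ exceed 3. Since $\tau\le1$, both models lie in $\mathcal E_a(z+\sqrt\tau\xi)$ with probability at least $1-2\Phi(-3)>59/60$. On this event, (2.1) gives $q(z+\sqrt\tau\xi)\ge2m$. Lemma 1(iv) now forces
$$2m\le Eq(z+\sqrt\tau\xi)=q(z)+\tau m .$$
Hence $q(z)\ge3m/2$ throughout the ball.

Put $\Delta=\Delta_\gamma(y)-\Delta_\alpha(y)$. If $\Delta=0$, we are done. Otherwise take $z=y-t\Delta/\|\Delta\|$. Since $P_\gamma-P_\alpha\preceq I$, we have $q(z)\le q(y)-2t\|\Delta\|+t^2$. ∎

**Lemma 3.** *Let $R\ge12$.*

*(i) For each oversized $\alpha$, $P\{\rho_\alpha(Y)\ge R\}\le\Phi(-R/2)$.*

*(ii) Fix $k>s$ and $x\ge R/2$. For each $\alpha$ of size $k$, let $A_\alpha\subset\{\rho_\alpha\ge R\}$ be a Borel set with $P(Y\in A_\alpha)\le\Phi(-x)$. Then $\sum_{|\alpha|=k}P(Y\in A_\alpha)\le e^{-Rx/4}$.*

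*Proof.* (i) We have $Eg_\alpha(Y)=m_\alpha-\|\nu_\alpha\|^2<3m_\alpha/2$. Lemma 2 and Lemma 1(iv) give $P\{\rho_\alpha(Y)\le3\}\ge1/60>\Phi(-3)$. By Lemma 1(i) and (ii), $P\{\rho_\alpha(Y)<R\}\ge\Phi(R-6)\ge\Phi(R/2)$.

(ii) Ignore null sets, and write $P(Y\in A_\alpha)=\Phi(-x')$ with $x'\ge x$. By Lemma 1(i) and (iii),
$$P(Y\in A_\alpha^{R/2})\ge P(Y\in A_\alpha)e^{x'R/2-R^2/8}\ge P(Y\in A_\alpha)e^{Rx/4}.$$
On $A_\alpha^{R/2}$ we have $\pi_\alpha>1/2$. Since $\sum_{|\alpha|=k}\pi_\alpha\le1$, these neighborhoods are disjoint. Summing over $\alpha$ proves the claim. ∎

### 7.2 Proof of Proposition 1

For deleted folds, we use the inequality of Finner (1992). If the $B$ blocks are independent and $f_j\ge0$ does not depend on block $j$, then $E\prod_jf_j\le\prod_j(Ef_j^{B-1})^{1/(B-1)}$. Take $f_j=1\{\alpha\in\mathcal P_j\}$. The arithmetic–geometric mean inequality gives $P(\alpha\in\mathcal C)\le p_\alpha^{B/(B-1)}$.

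For added noise, we adapt the differentiation argument of Gross (1975). We may assume $0<p_\alpha<1$. Put $f(z)=P\{\alpha\in\mathcal P(z+\sqrt{v/2}\,\xi)\}$, a smooth function with values in $(0,1)$. Then $Ef(Z)=p_\alpha$. Since the copies are independent given $Y$,
$$P(\alpha\in\mathcal C)\le E\big[E\{f(Z)\mid Y\}^2\big]\le Ef^2(Z).$$

For a unit vector $u$ and an event $A$, Jensen's inequality applied to $e^{t\langle u,\xi\rangle}$ gives $E(\langle u,\xi\rangle\mid A)\le\{2\log(1/P(A))\}^{1/2}$. Differentiating the Gaussian density therefore yields
$$\|\nabla f\|^2\le(4/v)f^2\log(1/f).$$

Let $\psi(q)=\log Ef^q(Z)<0$ and $k_0=2\Lambda/v$. Condition 3, applied to $f^{q/2}$, gives $q\psi'-\psi\le-k_0q^2\psi'$. Equivalently, $\psi'/\psi\ge1/\{q(1+k_0q)\}$. Integrating from 1 to 2 gives
$$\psi(2)\le\frac{2+2k_0}{1+2k_0}\,\psi(1)=\frac{\log p_\alpha}{1-\kappa}.\qquad∎$$

### 7.3 Proof of Proposition 2

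Let $\hat\theta_\alpha$ be the fit in model $\alpha$. Write $\hat\theta_0=\hat\theta_{\alpha_0}$, $\delta=\hat\theta_0-\theta_0$ and $e=Y^{(1)}-b'(\hat\theta_0)$. Optimality and strong convexity give $c_0\|\delta\|^2\le\langle W,\delta\rangle$, so $\|\delta\|\le\|P_0W\|/c_0$. Outside the least squares case we also have $\|\delta\|_\infty\le\sqrt h\,\|\delta\|$.

Write $b'(\hat\theta_0)-b'(\theta_0)=H\delta+r$, where $H=\operatorname{diag}\{b''(\theta_0)\}$. For least squares $r=0$, and we let $\Omega$ be the whole space. Otherwise $\|r\|\le C\sqrt h\,\|P_0W\|^2$, and we put
$$\Omega=\big\{\|P_0W\|^2\le c'\min(\sqrt{a/h},\,1/h)\big\}$$
for a small constant $c'$. Since $E\|P_0W\|^2\le\sigma^2s$, Markov's inequality gives the stated bound on $P(\Omega^c)$.

On $\Omega$, the constraint on $\hat\theta_0$ is inactive, so $P_0e=0$. Let $U$ be an orthonormal basis of $V_0$, and put $G=U(U^THU)^{-1}U^T$. Then
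$$\delta=G(W-r),\qquad e=(I-HG)(W-r).$$

Put $d_+=|\alpha\setminus\alpha_0|$, $d_-=|\alpha_0\setminus\alpha|$ and $d=d_++d_-$. Let $Q$ project onto the orthogonal complement of $V_0$ in $V_0+V_\alpha$. With $\Delta=\hat\theta_\alpha-\hat\theta_0$, strong convexity gives
$$D(\alpha;Y^{(1)})-D(\alpha_0;Y^{(1)})\ge c_0\|\Delta\|^2-2\langle Qe,\Delta\rangle\ge\tfrac{c_0}2\|\Delta\|^2-\tfrac2{c_0}\|Qe\|^2 .$$
Moreover,
$$\|\Delta\|^2\ge\|(I-P_\alpha)\hat\theta_0\|^2\ge\tfrac12\|(I-P_\alpha)\theta_0\|^2-\|(I-P_\alpha)\delta\|^2 .$$

The matrices $Q(I-HG)$ and $(I-P_\alpha)G$ are deterministic and have norms bounded in terms of $c_0$. Their ranks are at most $d_+$ and $d_-$. Let $M$ project onto the sum of their row spaces. The inequality in Condition 4 gives
$$\mathrm{GIC}_a(\alpha;Y^{(1)})-\mathrm{GIC}_a(\alpha_0;Y^{(1)})\ge ad-C\|MW\|^2-C\|r\|^2 .$$
Choose $c'$ so small that $C\|r\|^2\le a/2$ on $\Omega$. The event in the proposition then implies $\|MW\|^2\ge ad/(2C)$. A $1/2$-net of the unit sphere in the range of $M$ and Condition 2 give $P(\|MW\|^2\ge t)\le5^de^{-t/(8\sigma^2)}$. The result follows when $a/\sigma^2$ exceeds a constant. ∎

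### 7.4 Proof of Theorem 1

If $\alpha_0\in\mathcal C$ and $\hat\alpha\ne\alpha_0$, then $F_\alpha$ occurs for some $\alpha\in\mathcal C$. For $|\alpha|=k$, Proposition 1 gives
$$P(\{\alpha\in\mathcal C\}\cap F_\alpha\cap\Omega)\le P(\alpha\in\mathcal C)^{1-\kappa}e_k^\kappa\le p_\alpha e_k^\kappa .$$
Sum over $\alpha$, using $\sum_{|\alpha|=k}p_\alpha\le1$. ∎

### 7.5 Proof of Theorem 2

Take $\sigma=1$ and write $\varepsilon=Y-\mu$. By enlarging $C$, we may assume $R\ge96e^4$. All models in this proof are oversized.

*Step 1: few extra variables.* Apply Lemma 3 with $A_\alpha=\{\rho_\alpha\ge R\}$ and $x=R/2$. The models with $m_\alpha<R^2$ contribute probability at most $R^2e^{-R^2/8}$. From now on, $m_\alpha\ge R^2$.

*Step 2: noise that reverses the omitted signal.* Let
$$H_\alpha=\{y:\langle\nu_\alpha,y\rangle\le-m_\alpha/4\}.$$
This set is empty if $\nu_\alpha=0$. Otherwise it is a half-space whose distance from $\mu$ is
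$$\frac{\|\nu_\alpha\|^2+m_\alpha/4}{\|\nu_\alpha\|}\ge\sqrt{m_\alpha}.$$
Hence $P(Y\in H_\alpha^{R/2})\le\Phi(-\sqrt{m_\alpha}/2)$. By Lemma 3(ii), the sets $\{\rho_\alpha\ge R\}\cap H_\alpha^{R/2}$ have total probability at most
$$\sum_{m\ge R^2}e^{-R\sqrt m/8}\le Ce^{-R^2/8}.$$

*Step 3: one scale of the deviance gain.* Fix $G>0$ and define
$$S_\alpha=\{y\notin H_\alpha^{R/2}:\ \rho_\alpha(y)\ge R,\ G\le g_\alpha(y)<2G\},\qquad S=\bigcup_\alpha S_\alpha .$$
We will show that
$$P(Y\in S)\le\Phi(-R/4). \tag{7.2}$$

Discard the models for which $S_\alpha$ is empty, and put $N_\alpha=S_\alpha^{R/2}$. On $N_\alpha$ we have $\rho_\alpha>R/2$, so Lemma 2 gives $g_\alpha\ge3m_\alpha/2$. Apply (7.1) to the pair $(\alpha_0,\alpha)$ with $t=R/4$. Since $m_\alpha\ge R^2$, we obtain $\|\nabla g_\alpha\|\le4g_\alpha/R$ on $N_\alpha$. Each point of $N_\alpha$ is joined to $S_\alpha$ by a segment in $N_\alpha$ of length less than $R/2$. Integrating $\nabla\log g_\alpha$ along it gives
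$$e^{-2}G\le g_\alpha\le2e^2G\quad\text{on }N_\alpha . \tag{7.3}$$

The set $N_\alpha$ is disjoint from $H_\alpha$. Using $(P_\alpha-P_0)\mu=-\nu_\alpha$, we find for $y\in N_\alpha$ that
$$\langle y-\mu,\Delta_\alpha(y)\rangle-m_\alpha=g_\alpha(y)+\langle\nu_\alpha,y\rangle-m_\alpha\ge g_\alpha(y)-\tfrac54m_\alpha\ge\tfrac16g_\alpha(y). \tag{7.4}$$

*Step 4: a vector field with small divergence.* Define
$$\chi_\alpha(y)=\min\Big\{1,\Big(2-\frac4R\operatorname{dist}(y,S_\alpha)\Big)_+\Big\},\qquad M_k=\max_{|\alpha|\le k}\chi_\alpha,\qquad w_\alpha=(\chi_\alpha-M_{|\alpha|-1})_+ ,$$
where an empty maximum is zero. The functions $\chi_\alpha$ and $M_k$ are $(4/R)$-Lipschitz, and $\{\chi_\alpha>0\}=N_\alpha$. The sets $N_\alpha$ for models of one size are disjoint, because $\pi_\alpha>1/2$ on $N_\alpha$. Consequently
$$\sum_{|\alpha|\le k}w_\alpha=M_k\quad\text{for every }k. \tag{7.5}$$

The field $U=\sum_\alpha w_\alpha\Delta_\alpha$ is bounded and Lipschitz, since $\Delta_\alpha$ is linear and bounded on $N_\alpha$. Stein's (1981) identity $E\langle\varepsilon,U(Y)\rangle=E\operatorname{div}U(Y)$ reads
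$$E\sum_\alpha w_\alpha\{\langle\varepsilon,\Delta_\alpha\rangle-m_\alpha\}=E\sum_\alpha\langle\nabla w_\alpha,\Delta_\alpha\rangle , \tag{7.6}$$
with all functions evaluated at $Y$. By (7.3)–(7.5), the left side is at least $e^{-2}G\,EM_n(Y)/6$.

To bound the right side, fix a point $y$ at which all the $w_\alpha$ are differentiable. Almost every point has this property. Let $\alpha_1,\dots,\alpha_J$ be the models with $y\in N_{\alpha_j}$, with sizes $k_1<\dots<k_J$. Every other $w_\alpha$ attains its minimum at $y$, so its gradient there is zero. If $J=0$, the sum vanishes. Otherwise (7.5) and summation by parts give
$$\sum_{j=1}^J\langle\nabla w_{\alpha_j},\Delta_{\alpha_j}\rangle=\langle\nabla M_{k_J},\Delta_{\alpha_J}\rangle-\sum_{j<J}\langle\nabla M_{k_j},\Delta_{\alpha_{j+1}}-\Delta_{\alpha_j}\rangle .$$
Lemma 2 with $t=1$ gives
$$\|\Delta_{\alpha_J}\|\le\tfrac12g_{\alpha_J},\qquad \|\Delta_{\alpha_{j+1}}-\Delta_{\alpha_j}\|\le\tfrac12(g_{\alpha_{j+1}}-g_{\alpha_j}).$$
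These bounds telescope. The sum is therefore at most $4g_{\alpha_J}/R\le8e^2G/R$, whatever the value of $J$.

It follows from (7.6) that $EM_n(Y)\le48e^4/R\le1/2$. Since $M_n=1$ on $S^{R/4}$, we have $P(Y\in S^{R/4})\le1/2$. Lemma 1(i) now gives (7.2).

*Step 5: summing over scales.* If any model remains after Step 1, then $R^2\le n$, and so $P(\|\varepsilon\|^2>4n)\le e^{-n/2}\le e^{-R^2/2}$. Also $1\le g_\alpha(Y)\le\|\varepsilon\|^2$ whenever $\rho_\alpha(Y)\ge R$. It is thus enough to apply (7.2) with $G=2^i$ for $0\le i\le\log_2(4n)$. The total probability is at most
$$(R^2+C)e^{-R^2/8}+e^{-R^2/2}+\{1+\log_2(4n)\}e^{-R^2/32}\le C'e^{-R^2/32}\log n .\qquad∎$$

### 7.6 Proofs of Theorem 3 and Corollary 1

We may take $c\le1/2$ and $C$ large. The bound is trivial unless $B^{c\tau}>C\log n$. We may therefore assume $B\ge16$ and $\sqrt B\ge4\log n$.

First, $P(\alpha_0\notin\mathcal C)\le B\eta$. If $\alpha_0\in\mathcal C$, then by (2.1) an error requires an oversized $\alpha$ in $\mathcal C$. Given $Y$, the event $\{\alpha,\alpha_0\in\mathcal C\}$ has probability $\pi_\alpha(Y)^B$.

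Put $\zeta=B^{-1/2}$. Since $\sum_\alpha\pi_\alpha\le n$, the models with $\pi_\alpha(Y)<1-\zeta$ contribute at most
$$n(1-\zeta)^{B-1}\le ne^{-\sqrt B/2}\le e^{-\sqrt B/4}\le4B^{-1/2}.$$
Any other oversized model has $\rho_\alpha(Y)\ge R:=\sqrt\tau\,\Phi^{-1}(1-\zeta)$. For $B\ge16$, we have $R^2\ge c'\tau\log B$ with $c'$ absolute. By Theorem 2, such a model exists with probability at most $CB^{-c'\tau/32}\log n$. This proves Theorem 3.

For the corollary, put
$$\omega_n=\frac{\min\{\log(1/\eta_n),\sqrt{\log n}\}}{\log\log n}\to\infty,\qquad \tau_n=\omega_n^{-1/2},\qquad B_n=\lceil(\log n)^{\omega_n/2}\rceil .$$
Each perturbed copy has noise variance $\sigma_n^2$, so $\eta\le\eta_n$. The two terms in Theorem 3 are at most $2(\log n)^{-\omega_n/2}$ and $C(\log n)^{1-c\sqrt{\omega_n}/2}$, and both vanish. For the single choice in the statement, $B_n\eta_n\to0$ and $\tau_n\log B_n\ge(\log n)^{1/6}$, which is again enough. ∎

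### 7.7 Proof of Theorem 4

The construction uses the multiscale argument from adaptive testing (Spokoiny, 1996). Let $J$ be the largest integer with $4\cdot16^J\le n$, and put $\omega=\sqrt{\log J}$. Take $n$ so large that $\omega\ge2$.

For $1\le j\le J$, set $d_j=4^{J+j}$ and $m_j=4^j$. Choose mutually disjoint coordinate sets $A_j,A_j'$ of sizes $d_j$ and $d_j+m_j$. Define
$$\gamma_0=\bigcup_jA_j,\qquad \gamma_l=(\gamma_0\setminus A_l)\cup A_l'\quad(1\le l\le J).$$
These models have distinct sizes. The path algorithm always returns $\{\gamma_0,\dots,\gamma_J\}$.

The set $\Theta_n$ contains the vector equal to $1/n$ on $\gamma_0$ and zero elsewhere. For each $l\ge1$, it also contains every vector supported on $\gamma_l$ with entries $1/n$ on $\gamma_0\setminus A_l$ and $\pm\delta_l$ on $A_l'$, where
$$(d_l+m_l)\delta_l^2=S_l:=\omega\sqrt{d_l}.$$

*The oracle succeeds.* The smallest model $\gamma_0$ is always on the envelope. Suppose the truth is $\gamma_l$ with $l\ge1$, and take $a'=1+\tau+S_l/(2m_l)\ge2$. The advantage of $\gamma_j$ over $\gamma_0$ under this penalty is
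$$N_j=\|\tilde Y_{A_j'}\|^2-\|\tilde Y_{A_j}\|^2-a'm_j .$$
We have $EN_l=S_l/2$, and $EN_j\le-4^{j-l}S_l/2$ for $1\le j\le J$ with $j\ne l$. The oracle succeeds if $N_l>S_l/4$ and all other $N_j<S_l/4$. Failure thus requires, for some $j$,
$$|N_j-EN_j|\ge\tfrac14\,\omega\,2^{|j-l|}\sqrt{d_j}.$$

Each $N_j-EN_j$ is a sum of at most $3d_j$ independent centered variables with bounded sub-exponential norms. Since $\sqrt{d_j}\ge\omega$, Bernstein's inequality bounds the displayed event by $2\exp(-c\omega^22^{|j-l|})$. Summing over $j$ gives $\eta\le CJ^{-c}\le C'(\log n)^{-c}$.

*No selector succeeds.* Replacing the entries $1/n$ by zero changes each law of $Y$ by at most $n^{-1/2}$ in total variation. After this replacement, the law for $\gamma_0$ is $Q_0=N(0,I_n)$. Let $Q$ be the mixture of the other laws, with $l$ and the signs uniform. Since the sets $A_l'$ are disjoint,
$$\chi^2(Q,Q_0)=J^{-2}\sum_l\{\cosh(\delta_l^2)^{d_l+m_l}-1\}\le J^{-1}e^{\omega^2/2}=J^{-1/2}\to0 .$$
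Any selector defines a test of $Q_0$ against $Q$, which rejects when $\tilde\alpha\ne\gamma_0$. The two error probabilities of this test sum to at least $1-o(1)$. The largest selection error over $\Theta_n$ is therefore at least $1/2-o(1)$. ∎

### 7.8 Proof of Theorem 5

By decreasing $c$, we may assume that $a/\sigma^2$ is as large as Proposition 2 requires, since otherwise the bound exceeds one. Use Theorem 1 with the event $\Omega$ of that proposition.

In case (a), Proposition 2 applies to every wrong model that the algorithm can return. In case (b), inequality (2.1) and nestedness show that $F_\alpha$ is empty unless $\alpha\supsetneq\alpha_0$. For such $\alpha$, the inequality in Condition 4 holds trivially.

In both cases $e_k^\kappa\le x^{\max(1,|k-s|)}$, where $x=e^{-c\kappa a/\sigma^2}$. If $x\le1/2$, then $\sum_ke_k^\kappa\le3x/(1-x)\le6x$. If $x>1/2$, the claimed bound exceeds one. ∎

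## References

Bach, F. (2008). Bolasso: model consistent Lasso estimation through the bootstrap. *Proc. ICML*.

Borell, C. (1975). The Brunn–Minkowski inequality in Gauss space. *Invent. Math.* 30.

Breiman, L. (1992). The little bootstrap and other methods for dimensionality selection in regression: X-fixed prediction error. *J. Amer. Statist. Assoc.* 87.

Butucea, C., Ndaoud, M., Stepanova, N. and Tsybakov, A. (2018). Variable selection with Hamming loss. *Ann. Statist.* 46.

Chen, H.-B., Chewi, S. and Niles-Weed, J. (2021). Dimension-free log-Sobolev inequalities for mixture distributions. *J. Funct. Anal.* 281.

Chen, J. and Chen, Z. (2008). Extended Bayesian information criteria for model selection with large model spaces. *Biometrika* 95.

Chichignoud, M., Lederer, J. and Wainwright, M. (2016). A practical scheme and fast algorithm to tune the Lasso with optimality guarantees. *J. Mach. Learn. Res.* 17.

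Cohen, J., Rosenfeld, E. and Kolter, J. Z. (2019). Certified adversarial robustness via randomized smoothing. *Proc. ICML*.

Fan, J. and Li, R. (2001). Variable selection via nonconcave penalized likelihood and its oracle properties. *J. Amer. Statist. Assoc.* 96.

Fan, Y. and Tang, C. Y. (2013). Tuning parameter selection in high dimensional penalized likelihood. *J. R. Statist. Soc. B* 75. arXiv:1605.03321.

Finner, H. (1992). A generalization of Hölder's inequality and some probability inequalities. *Ann. Probab.* 20.

Gao, M. and Aragam, B. (2025). Optimality and computational barriers in variable selection under dependence. arXiv:2510.03990.

Gross, L. (1975). Logarithmic Sobolev inequalities. *Amer. J. Math.* 97.

Jiang, J., Rao, J. S., Gu, Z. and Nguyen, T. (2008). Fence methods for mixed model selection. *Ann. Statist.* 36.

Kim, Y., Kwon, S. and Choi, H. (2012). Consistent model selection criteria on high dimensions. *J. Mach. Learn. Res.* 13.

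Luo, X., Stefanski, L. and Boos, D. (2006). Tuning variable selection procedures by adding noise. *Technometrics* 48.

Meinshausen, N. and Bühlmann, P. (2010). Stability selection. *J. R. Statist. Soc. B* 72.

Sardy, S., van Cutsem, M. and van de Geer, S. (2026). The pivotal information criterion. arXiv:2603.04172.

Shah, R. and Samworth, R. (2013). Variable selection with error control: another look at stability selection. *J. R. Statist. Soc. B* 75.

Shen, X. and Ye, J. (2002). Adaptive model selection. *J. Amer. Statist. Assoc.* 97.

Spokoiny, V. (1996). Adaptive hypothesis testing using wavelets. *Ann. Statist.* 24.

Stein, C. (1981). Estimation of the mean of a multivariate normal distribution. *Ann. Statist.* 9.

Sun, W., Wang, J. and Fang, Y. (2013). Consistent selection of tuning parameters via variable selection stability. *J. Mach. Learn. Res.* 14.

Tibshirani, R. (1996). Regression shrinkage and selection via the lasso. *J. R. Statist. Soc. B* 58.

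Wang, L., Kim, Y. and Li, R. (2013). Calibrating nonconvex penalized regression in ultra-high dimension. *Ann. Statist.* 41.

Wasserman, L. and Roeder, K. (2009). High-dimensional variable selection. *Ann. Statist.* 37.

Zhang, C.-H. (2010). Nearly unbiased variable selection under minimax concave penalty. *Ann. Statist.* 38.

Zhang, Y., Liu, W. and Yang, Y. (2026). A unified descriptive-complexity framework for model selection under correlated designs. arXiv:2608.26618.
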